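# Gaussian approximation for debiased and thresholded ridge regression: a proof by convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Gaussian approximation theorem of Zhang and Politis for debiased and thresholded ridge regression. Instead of smoothing the indicator of $\{U\le x\}$, we compare the convex functions $x\mapsto \mathbb E\max(x,U)$. The Gaussian anti-concentration theorem used in earlier proofs is replaced by one application of Jensen's inequality. The proof works under weaker hypotheses than the original, and it also gives the consistency and wild bootstrap theorems.

## 1. The theorem

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $x\vee u=\max(x,u)$. Throughout, $g\sim N(0,I_n)$ is independent of the data, and limits are taken as $n\to\infty$.

### Setting

The setting is that of [1], in matrix notation. Let $y=X\beta+\epsilon$, where the $n\times p$ matrix $X$ is deterministic. Let $X=P\Lambda Q^\top$ be its thin singular value decomposition, with singular values $\lambda_1\ge\dots\ge\lambda_r>0$. Put $\theta=QQ^\top\beta$. The target is $\gamma=M\beta$ for a known $p_1\times p$ matrix $M$.

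For $\rho=\rho_n>0$, the debiased ridge estimator is
$$
\tilde\theta=\big(I+\rho Q(\Lambda^2+\rho I)^{-1}Q^\top\big)(X^\top X+\rho I)^{-1}X^\top y=Ay,
$$
where
$$
A=QDP^\top,\qquad D=\operatorname{diag}(d_k),\qquad d_k=\frac{\lambda_k}{\lambda_k^2+\rho}+\frac{\rho\lambda_k}{(\lambda_k^2+\rho)^2}.
$$
For a threshold $b=b_n$, let $\Pi$ and $\hat\Pi$ be the coordinate projections onto $\mathcal N=\{j:|\theta_j|>b\}$ and $\hat{\mathcal N}=\{j:|\tilde\theta_j|>b\}$. The final estimators are $\hat\theta=\hat\Pi\tilde\theta$ and $\hat\gamma=M\hat\theta$.

Let $c_i^\top$ be the $i$th row of $M\Pi Q$, and put
$$
\mathcal M=\{i:c_i\ne0\},\qquad \tau_i=\sqrt{|Dc_i|^2+1/n},\qquad t_i=PDc_i/\tau_i\in\mathbb R^n .
$$
Define $\hat\tau_i$ in the same way, with $\hat\Pi$ in place of $\Pi$. With $\sigma^2=\mathbb E\epsilon_1^2$, the statistic and its approximating distribution function are
$$
T=\max_{i\le p_1}\frac{|\hat\gamma_i-\gamma_i|}{\hat\tau_i},\qquad H(x)=\mathbb P\Big(\sigma\max_{i\in\mathcal M}|\langle t_i,g\rangle|\le x\Big).
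$$
This is the function $H$ of [1], because $\sigma P^\top g\sim N(0,\sigma^2I_r)$.

The assumptions of [1] are the following.

* **A1.** $c_\lambda n^\eta\le\lambda_r\le\lambda_1\le C_\lambda\sqrt n$ and $|\theta|=O(n^{\alpha_\theta})$, where $c_\lambda>0$, $0<\eta\le\frac12$ and $0<\alpha_\theta<3\eta$.
* **A2.** $\rho=O(n^{2\eta-\delta})$, where $(\eta+\alpha_\theta)/2<\delta<2\eta$.
* **A3.** The errors are i.i.d. and centered, and $\mathbb E|\epsilon_1|^m<\infty$ for some $m>4$. As is implicit in [1], their law is fixed and $\sigma>0$.
* **A4.** $p=O(n^{\alpha_p})$ and $b=C_bn^{-\nu_b}$, where $\alpha_p\ge0$, $C_b,\nu_b>0$ and $\nu_b+\alpha_p/m<\eta$. For a constant $c_b\in(0,1)$, we have $|\theta_j|\le c_bb$ for $j\notin\mathcal N$ and $|\theta_j|\ge b/c_b$ for $j\in\mathcal N$.
* **A5.** $1\le\#\mathcal M=O(n^{\alpha_{\mathcal M}})$ with $\alpha_{\mathcal M}<m\eta$, and $0<c_{\mathcal M}<|c_i|^2\le C_{\mathcal M}$ for $i\in\mathcal M$. Both $\|M(I-\Pi)\theta\|_\infty$ and $\|M(\beta-\theta)\|_\infty$ are $o((n\log n)^{-1/2})$.
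* **A6.** For some $\alpha_\sigma\in(0,\eta]$, both $n^{-\nu_b}\sum_{j\notin\mathcal N}|\theta_j|$ and $n^{-\eta}\sqrt{\#\mathcal N}$ are $O(n^{-\alpha_\sigma})$.
* **A7.** The vectors $c_i$, $i\in\mathcal M$, are linearly independent, and $t_{\max}=\max_{i,l}|t_{il}|$ satisfies one of the following:
  * (i) $t_{\max}=o\big(\min(n^{(\alpha_\sigma-1)/2},n^{-1/3})\log^{-3/2}n\big)$;
  * (ii) $\alpha_\sigma<\frac12$, $\#\mathcal M=o(n^{\alpha_\sigma}\log^{-3}n)$ and $t_{\max}=O(n^{-\alpha_\sigma}\log^{-3/2}n)$.

The main theorem of [1] (Theorem 2 there) says that A1–A7 imply (1) below. We prove slightly more.

> **Theorem.** Assume A1–A5 and
> $$B:=\sum_{l=1}^n\max_{i\in\mathcal M}|t_{il}|^3=o(\log^{-7/2}n).$$
> Then
> $$\sup_x|\mathbb P(T\le x)-H(x)|\to0.\tag{1}$$

This contains the original theorem. In case A7(i), use $B\le n\,t_{\max}^3$. In case A7(ii), use $B\le t_{\max}\sum_{i\in\mathcal M}|t_i|^2\le t_{\max}\,\#\mathcal M$. Either way, $B=o(\log^{-9/2}n)$.

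### Previous proofs

Zhang and Politis follow the scheme of Chernozhukov, Chetverikov and Kato [2]. A similar scheme for polytopes is due to Harsha, Klivans and Meka [3]. The proof in [1] has four parts:

1. Approximate an indicator by composing a smooth maximum with a $C^3$ cutoff.
2. Bound the mixed partial derivatives of this composition up to order three.
3. Apply Lindeberg's replacement method.
4. Remove the smoothing, and later the bias, using a Gaussian anti-concentration theorem quoted from [4].

The usual alternative in the last part is Nazarov's inequality, whose proof in [5] estimates the Gaussian surface area of a polyhedron. Vijaykumar [6] gives a recent refinement.

Wang, Zhang and Zhang [7] extend the analysis of [1] to general spectral estimators and allow singular covariance. They also use a Gaussian approximation lemma together with a boundary bound. The sharpest general approximation bounds I know for unrestricted covariance are those of Chernozhukov, Chetverikov, Kato and Koike [8] and of Lopes and Masini [9]. They obtain rates near $n^{-1/2}$ through a much finer analysis of smoothed indicators. Quoting such results shortens the proof of (1), but only by moving its difficulty into the citation.

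### What is new

The contribution is the proof, which has three simplifications.

* **No anti-concentration theorem is used.** Lemma 1 gets the needed regularity from Jensen's inequality and the fact that a sum of independent Gaussians is Gaussian. It involves no density of a maximum, surface integral or integration by parts.
* **No indicator is smoothed.** We only compare expected maxima. There is no cutoff function and there are no mixed derivatives. The one derivative to be estimated is the third central moment of a bounded scalar variable.
* **The ridge bias is estimated once.** It is exactly a short translation of the noise vector. This one identity serves for selection, Gaussian approximation, variance estimation and the bootstrap.

To my knowledge, the argument of Lemma 1 and this route to (1) are new. The other ingredients are known:

* The distance $\Delta$ below is the stop-loss distance of risk theory (see [10]), and passing from convex functions to their slopes is classical.
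* Lemma 2 is Lindeberg's argument for expected maxima, as in Chatterjee [11].
* Identity (7) rearranges the bias formula of [1].

The weaker hypotheses are a by-product. I claim no improvement on the rates in [8, 9].

Sections 2 and 3 contain the whole proof and rely on no cited result.

## 2. Two lemmas

For integrable random variables $U$ and $V$, put
$$
\Psi_U(x)=\mathbb E(x\vee U),\qquad \Delta(U,V)=\sup_x|\Psi_U(x)-\Psi_V(x)|.
$$
Then $\Delta$ satisfies the triangle inequality, and $\Delta(U,V)\le\mathbb E|U-V|$.

Let $K=-K$ be a nonempty finite subset of $\mathbb R^n$ with $0<c_0\le|t|\le1$ for all $t\in K$. Put
$$
\|z\|_K=\max_{t\in K}\langle t,z\rangle,\qquad G=\|g\|_K,\qquad L=\log(1+\#K).
$$
The function $\|\cdot\|_K$ is a seminorm, and $\|z\|_K\le|z|$. For $s>0$, Jensen's inequality gives $e^{s\mathbb EG}\le\sum_{t\in K}\mathbb Ee^{s\langle t,g\rangle}\le e^{L+s^2/2}$. Taking $s=\sqrt{2L}$ yields
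$$
\mathbb EG\le\sqrt{2L}.\tag{2}
$$

**Lemma 1.** *For every integrable random variable $U$,*
$$
\sup_x|\mathbb P(U\le x)-\mathbb P(G\le x)|\le\frac4{c_0}\sqrt{\mathbb EG\cdot\Delta(U,G)} .
$$

*Proof.* Fix $x\in\mathbb R$ and $s>0$, and put $h=\sqrt2\,s/c_0$. Let $t^*$ be the first element of $K$, in some fixed order, with $\langle t^*,g\rangle=G$. Let $g'$ be an independent copy of $g$, and put $\xi=h\langle t^*,g'\rangle$. Then
$$
G+\xi\ \le\ \|g+hg'\|_K\ \overset{d}{=}\ \sqrt{1+h^2}\,G\ \le\ G+\tfrac12h^2G.\tag{3}
$$

Condition on $g$. Then $\xi$ is a centered normal variable with mean absolute value $h|t^*|\sqrt{2/\pi}\ge s$. The function
$$
\phi(v)=\big[x\vee(G+v)\big]+\big[x\vee(G-v)\big]=\big[(x-v)\vee G\big]+\big[(x+v)\vee G\big]
$$
is convex and even, hence nondecreasing on $[0,\infty)$. Jensen's inequality and the symmetry of $\xi$ give
$$
\phi(s)\le\mathbb E\big[\phi(|\xi|)\,\big|\, g\big]=2\,\mathbb E\big[x\vee(G+\xi)\,\big|\, g\big].
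$$
Take expectations and use (3):
$$
\Psi_G(x-s)+\Psi_G(x+s)\le2\Psi_G(x)+h^2\,\mathbb EG.\tag{4}
$$

For every real $u$,
$$
[x\vee u]-[(x-s)\vee u]\ \le\ s\mathbf 1_{\{u\le x\}}\ \le\ [(x+s)\vee u]-[x\vee u].
$$
Hence $s\,\mathbb P(G\le x)$ lies in the interval
$$
\big[\Psi_G(x)-\Psi_G(x-s),\ \Psi_G(x+s)-\Psi_G(x)\big],
$$
and $s\,\mathbb P(U\le x)$ lies within $2\Delta(U,G)$ of this interval. By (4), the interval has length at most $h^2\,\mathbb EG$. Therefore
$$
|\mathbb P(U\le x)-\mathbb P(G\le x)|\le\frac{2s\,\mathbb EG}{c_0^2}+\frac{2\Delta(U,G)}s .
$$
Take the infimum over $s>0$. ∎

**Lemma 2.** *Let $Z\in\mathbb R^n$ have independent coordinates with mean $0$, variance $1$ and $\mathbb E|Z_l|^3\le\mu$. Put $B=\sum_{l=1}^n\omega_l^3$, where $\omega_l$ is the largest absolute value of the $l$th coordinate on $K$. Then*
$$
\Delta(\|Z\|_K,G)\le2(\mu BL^2)^{1/3}.
$$

*Proof.* Fix $x\in\mathbb R$ and $\kappa>0$, and let
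$$
f(z)=\frac1\kappa\log\Big(e^{\kappa x}+\sum_{t\in K}e^{\kappa\langle t,z\rangle}\Big),\qquad\text{so that}\qquad 0\le f(z)-(x\vee\|z\|_K)\le\frac L\kappa .
$$
Fix $z$ and a coordinate vector $e_l$. Let $Y$ take the values $0$ and $\langle t,e_l\rangle$, $t\in K$, with probabilities proportional to $e^{\kappa x}$ and $e^{\kappa\langle t,z\rangle}$ respectively. Then $f(z+ve_l)-f(z)=\kappa^{-1}\log\mathbb Ee^{\kappa vY}$ and $|Y|\le\omega_l$. The third cumulant equals the third central moment, so
$$
|\partial_l^3f(z)|=\kappa^2\,|\mathbb E(Y-\mathbb EY)^3|\le2\kappa^2\omega_l\operatorname{Var}Y\le2\kappa^2\omega_l^3 .
$$

Take $g$ independent of $Z$, and replace $Z_l$ by $g_l$ for $l=1,\dots,n$ in turn. At step $l$, expand $f$ in its $l$th variable about $0$. The terms of degree at most two have the same expectation for $Z_l$ as for $g_l$. So the expectation of $f$ changes by at most
$$
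\tfrac13\kappa^2\omega_l^3\big(\mu+\mathbb E|g_l|^3\big)\le\mu\kappa^2\omega_l^3,
$$
where we used $\mathbb E|g_l|^3\le2\le2\mu$. Summing over $l$ gives $\Delta(\|Z\|_K,G)\le L/\kappa+\mu\kappa^2B$. Choose $\kappa=(L/(\mu B))^{1/3}$. ∎

We also need a classical moment bound (see Whittle [12]). For i.i.d. centered $\epsilon_l$, for $m\ge2$, and for deterministic $a,w\in\mathbb R^n$,
$$
\mathbb E|\langle a,\epsilon-w\rangle|^m\le C_m|a|^m\big(\mathbb E|\epsilon_1|^m+|w|^m\big).\tag{5}
$$
Here is the usual proof. It suffices to take $w=0$ and $|a|=1$. Let $\epsilon^\circ$ be $\epsilon$ minus an independent copy, so that $g_l\epsilon_l^\circ\overset d=|g_l|\epsilon_l^\circ$. Three applications of Jensen's inequality give
$$
\mathbb E|\langle a,\epsilon\rangle|^m\le\mathbb E|\langle a,\epsilon^\circ\rangle|^m\le\Big(\frac\pi2\Big)^{m/2}\mathbb E\Big|\sum_la_lg_l\epsilon^\circ_l\Big|^m=C_m'\,\mathbb E\Big(\sum_la_l^2(\epsilon_l^{\circ})^2\Big)^{m/2}\le C'_m\,\mathbb E|\epsilon_1^\circ|^m .
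$$
Finally, $\mathbb E|\epsilon_1^\circ|^m\le2^m\,\mathbb E|\epsilon_1|^m$.

## 3. Proof of the Theorem

**Step 1: the ridge bias is a translation of the noise.** From the definition of $d_k$,
$$
0\le\frac1{d_k}-\lambda_k=\frac{\rho^2}{\lambda_k(\lambda_k^2+2\rho)}\le\frac{\rho^2}{\lambda_k^3}.\tag{6}
$$
Put $W=P(D^{-1}-\Lambda)Q^\top$. Then $A(X+W)=QQ^\top$, and (6) gives $\|A\|\le1/\lambda_r$ and $\|W\|\le\rho^2/\lambda_r^3$. Since $y=X\theta+\epsilon$ and $QQ^\top\theta=\theta$,
$$
\tilde\theta=\theta+A(\epsilon-w),\qquad w=W\theta.\tag{7}
$$
By A1 and A2, $|w|=O(n^{-\delta_1})$, where $\delta_1=2\delta-\eta-\alpha_\theta>0$.

**Step 2: the correct coordinates are selected.** Put $b'=(1-c_b)b/2$. By A4, every $|\theta_j|$ is at distance at least $2b'$ from $b$. So $\hat\Pi=\Pi$ on the event $\Omega=\{\|\tilde\theta-\theta\|_\infty<b'\}$. The rows of $A$ have length at most $1/\lambda_r$. By (5), (7), Markov's inequality and a union bound,
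$$
\mathbb P(\Omega^c)\le\frac{C_m\,p\,\big(\mathbb E|\epsilon_1|^m+|w|^m\big)}{(\lambda_rb')^m}=O(n^{\alpha_p+m\nu_b-m\eta})=o(1).\tag{8}
$$

**Step 3: apply the lemmas.** Take $K=\{\pm t_i:i\in\mathcal M\}$. Then $L=O(\log n)$ and $H(x)=\mathbb P(\sigma G\le x)$.

For large $n$ we have $\rho\le\lambda_r^2$, so (6) gives $1/d_k\le2\lambda_k\le2C_\lambda\sqrt n$. Hence, for $i\in\mathcal M$,
$$
1\ge|t_i|^2=\frac{n|Dc_i|^2}{n|Dc_i|^2+1}\ge\frac{c_{\mathcal M}}{c_{\mathcal M}+4C_\lambda^2}=:c_0^2 .
$$

Put $u=M(I-\Pi)\theta+M(\beta-\theta)$. On $\Omega$, (7) gives
$$
\hat\gamma-\gamma=M\Pi A(\epsilon-w)-u.\tag{9}
$$
The $i$th row of $M\Pi A$ is $\tau_it_i^\top$, and $\hat\tau_i=\tau_i$ on $\Omega$. So on $\Omega$ the statistic $T$ equals
$$
V=\max_{i\le p_1}\big|\langle t_i,\epsilon-w\rangle-u_i/\tau_i\big| .
$$
We have $t_i=0$ for $i\notin\mathcal M$, and $\tau_i\ge n^{-1/2}$ for all $i$. By Step 1 and A5, on the whole sample space,
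$$
\big|V-\|\epsilon\|_K\big|\le|w|+\sqrt n\,\|u\|_\infty=o(\log^{-1/2}n).
$$
Now apply Lemma 2 to $Z=\epsilon/\sigma$. Since $B=o(\log^{-7/2}n)$,
$$
\Delta(V/\sigma,G)\le o(\log^{-1/2}n)+O\big((B\log^2n)^{1/3}\big)=o(\log^{-1/2}n).
$$
Lemma 1, (2) and (8) then give
$$
\sup_x|\mathbb P(T\le x)-H(x)|\le\mathbb P(\Omega^c)+\frac4{c_0}\Big(\sqrt{2L}\;\Delta(V/\sigma,G)\Big)^{1/2}\longrightarrow0 .\qquad∎
$$

## 4. Consistency and the wild bootstrap

The same tools give Theorems 1 and 3 of [1]. The prediction theorem of [1] does not rest on (1) and is not treated here.

Let $\hat\sigma=|y-X\hat\theta|/\sqrt n$, and let $\mathbb P^*$ denote probability conditional on $y$. The wild bootstrap of [1] forms
$$
\tilde\theta^*=A(X\hat\theta+\hat\sigma g)+(I-QQ^\top)\hat\theta
$$
and thresholds it at $b$ to obtain $\hat\gamma^*$ and $\hat\tau_i^*$ as before. Put $T^*=\max_i|\hat\gamma_i^*-\hat\gamma_i|/\hat\tau_i^*$, and let $q^*_{1-\alpha}$ be its $(1-\alpha)$-quantile under $\mathbb P^*$.

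**Proposition.**

*(a) Under A1–A5,*
$$
\mathbb P(\hat{\mathcal N}\ne\mathcal N)=O(n^{\alpha_p+m\nu_b-m\eta}),\qquad\|\hat\gamma-\gamma\|_\infty=O_p\big((\#\mathcal M)^{1/m}n^{-\eta}\big).
$$

*(b) Under A1–A6, $\hat\sigma^2-\sigma^2=O_p(n^{-\alpha_\sigma})$.*

*(c) Under A1–A6, $\sup_x|\mathbb P^*(T^*\le x)-H(x)|=o_p(1)$.*

*(d) If also $B=o(\log^{-7/2}n)$, in particular under A1–A7, then $\mathbb P(T\le q^*_{1-\alpha})\to1-\alpha$ for every $\alpha\in(0,1)$.*

*Proof.* (a) The first claim follows from (8). The matrix $M\Pi A$ in (9) has $\#\mathcal M$ nonzero rows, each of length at most $\sqrt{C_{\mathcal M}}/\lambda_r$. By (5),
$$
\mathbb E\|M\Pi A(\epsilon-w)\|_\infty^m=O(\#\mathcal M\cdot n^{-m\eta}).
$$
Since $\|u\|_\infty=o(n^{-1/2})$ and $\eta\le\frac12$, the second claim follows.

(b) Put $v=\Pi A(\epsilon-w)$ and $z=X(I-\Pi)\theta$. On $\Omega$ we have $\hat\theta=\Pi\theta+v$ and $y-X\hat\theta=\epsilon+z-Xv$. By A1 and A6,
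$$
\mathbb E|v|^2\le\frac{\#\mathcal N\,(\sigma^2+|w|^2)}{\lambda_r^2}=O(n^{-2\alpha_\sigma}),\qquad\frac{|z|^2}n\le C_\lambda^2\,b\sum_{j\notin\mathcal N}|\theta_j|=O(n^{-\alpha_\sigma}).
$$
The variable $|\epsilon+z|^2/n$ has mean $\sigma^2+|z|^2/n$ and variance $O(1/n)$. As $\alpha_\sigma\le\frac12$, this gives $|\epsilon+z|/\sqrt n=\sigma+O_p(n^{-\alpha_\sigma})$. Also $|Xv|/\sqrt n\le C_\lambda|v|=O_p(n^{-\alpha_\sigma})$. By the triangle inequality, $\hat\sigma=\sigma+O_p(n^{-\alpha_\sigma})$, which proves (b).

(c) Since $A(X+W)=QQ^\top$,
$$
\tilde\theta^*=\hat\theta+A(\hat\sigma g-\hat w),\qquad\hat w=W\hat\theta .
$$
On $\Omega$ we have $|\hat\theta|\le|\theta|+|v|$, so $|\hat w|=O_p(n^{-\delta_1})$.

On $\Omega$ we also have $\hat\theta_j=0$ for $j\notin\mathcal N$ and $|\hat\theta_j|>b+b'$ for $j\in\mathcal N$. Apply the inequality in (8) conditionally on $y$, with $(\hat\sigma g,\hat w)$ in place of $(\epsilon,w)$. It shows that the bootstrap selects exactly $\mathcal N$, with $\mathbb P^*$-probability $1-o_p(1)$. When it does so and $\Omega$ holds, $T^*$ equals $V^*=\|\hat\sigma g-\hat w\|_K$.

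Under $\mathbb P^*$, by (2) and (b),
$$
\Delta(V^*/\sigma,G)\le\frac{|\hat\sigma-\sigma|\,\mathbb EG+|\hat w|}{\sigma}=o_p(\log^{-1/2}n).
$$
Lemma 1, applied conditionally on $y$, proves (c).

(d) The function $H$ is continuous, because $\mathbb P(G=x)\le\sum_{t\in K}\mathbb P(\langle t,g\rangle=x)=0$. Fix $0<a<\min(\alpha,1-\alpha)$, and choose $x_\pm$, depending on $n$, with $H(x_\pm)=1-\alpha\pm a$. By (c), $x_-\le q^*_{1-\alpha}\le x_+$ with probability tending to one. The Theorem then gives
$$
1-\alpha-a-o(1)\le\mathbb P(T\le q^*_{1-\alpha})\le1-\alpha+a+o(1).
$$
Since $a$ can be arbitrarily small, (d) follows. ∎
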